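\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}

\title{Padded decompositions do not bound the dimension of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space of finite Assouad--Nagata dimension has padded random partitions at every scale, by a theorem of Naor and Silberman, and has property A with linear control, by a theorem of Nowak. We prove that neither theorem has a converse for finitely generated groups. We construct a three-generated group which has both properties and contains $\Z^k$ for every $k$, so that even its asymptotic dimension is infinite. A second group has both properties, finite asymptotic dimension and infinite Assouad--Nagata dimension. Both groups have Hilbert compression $1$ and Markov type $2$.
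\end{abstract}

Many applications of the Assouad--Nagata dimension use it only to produce random partitions of a space into bounded pieces. This paper asks whether, for a group, the dimension can be recovered from such partitions. We begin with the definitions. Unless stated otherwise, a space is the vertex set of a connected locally finite graph with its path metric, and a finitely generated group carries a word metric. We write $B(x,t)$ for a closed ball.

A cover of a space $X$ has \emph{mesh} at most $D$ if its members have diameter at most $D$. It has \emph{multiplicity} at most $K$ \emph{at scale} $r$ if every set of diameter at most $r$ meets at most $K$ members. The asymptotic dimension satisfies $\asdim X\le n$ if for every $r>0$ there is a cover of finite mesh and of multiplicity at most $n+1$ at scale $r$. The Assouad--Nagata dimension satisfies $\dim_N X\le n$ if moreover the mesh can be bounded by $cr$, with $c$ independent of $r$. See \cite{BD} for background.

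We call $X$ \emph{padded} if there is a constant $C$ such that for every $\Delta>0$ there is a random partition $\mathcal P$ of $X$ into sets of diameter at most $\Delta$ with
\begin{equation}\label{padded}
\mathbb P\big[B(x,t)\not\subset \mathcal P(x)\big]\le \frac{Ct}{\Delta}\qquad\text{for all }x\in X,\ t>0.
\end{equation}
Here $\mathcal P(x)$ is the part containing $x$. The definition is often made with a single radius $t$ proportional to $\Delta$; our examples satisfy the strong form above. We say that $X$ has \emph{linear property A} if there is a constant $C$ such that for every $\Delta>0$ there are probability measures $\xi_x$, supported in $B(x,\Delta)$, with $\|\xi_x-\xi_y\|_1\le C\,d(x,y)/\Delta$.

Finite Assouad--Nagata dimension implies both properties. The existence of padded partitions is due to Naor and Silberman \cite{NS}; see Conroy and Filtser \cite{CF} for better constants. Linear property A is due to Nowak \cite{Now}. Gal \cite{Gal} showed that such spaces also have Hilbert compression $1$.

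The problem is whether these implications can be reversed. For general metric spaces there is a recent negative result. Aliaga and Medina \cite{AM} construct a metric space of infinite Nagata dimension which embeds stochastically into trees with bounded distortion, and hence has separating random partitions at every scale. Their space is assembled from finite grids with a modified metric. A word metric is geodesic, homogeneous and of bounded geometry, so it cannot be modified in this way, and to our knowledge the problem was open for groups. In the amenable setting, converses to Nowak's theorem are asked for by Erschler and Mitrofanov \cite[Questions 2 and 3]{EM}.

We show that for finitely generated groups all three converses fail, even if one only asks for finite asymptotic dimension.

\begin{theorem}\label{mainA}
There is a three-generated padded group $G$ which contains $\Z^k$ for every $k$. In particular $\asdim G=\dim_N G=\infty$.
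\end{theorem}

Adding finite asymptotic dimension as a hypothesis does not restore them.

\begin{theorem}\label{mainB}
There is a three-generated padded group $G'$ with $\asdim G'\le 17$ and $\dim_N G'=\infty$.
\end{theorem}

\begin{corollary}\label{mainC}
The groups $G$ and $G'$ have linear property A, Hilbert compression $1$ and Markov type $2$.
\end{corollary}

Our groups are given by infinite small cancellation presentations. We prove nothing about the same problem within the class of amenable groups or of finitely presented groups. In particular we do not answer the questions of \cite{EM} as they are posed there.

The proofs use a fractional version of the Assouad--Nagata dimension, in which the members of a cover carry weights. In Section~\ref{covers} we define $K$-coverable spaces in this way and show that they are padded. In Section~\ref{solvable} we find, for every $k$, a $40$-coverable solvable group containing $\Z^k$. It remains to put all these groups inside one finitely generated group without losing the constant. This is done in Sections~\ref{cancellation} and~\ref{embedding}, where we prove the following.

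\begin{theorem}\label{mainD}
Let $H_1,H_2,\dots$ be groups, each of which is $K$-coverable for some finite generating set. Then there is a three-generated $4830K$-coverable group which contains all of them.
\end{theorem}

The two examples are completed in Section~\ref{examples}.

\section{Weighted covers give padded partitions}\label{covers}

\begin{definition}
A \emph{weighted cover} of $X$ is a countable family of subsets $U_i\subset X$ with weights $w_i>0$ such that
\[ \sum_{i\,:\,x\in U_i}w_i\ge 1\qquad\text{for every }x\in X. \]
It has \emph{mesh} at most $D$ if $\diam U_i\le D$ for all $i$. It has \emph{multiplicity} at most $K$ \emph{at scale} $r$ if
\[ \sum_{i\,:\,U_i\cap A\ne\emptyset}w_i\le K\qquad\text{whenever }\diam A\le r. \]
For $K\ge1$, the space $X$ is \emph{$K$-coverable} if for every $r>0$ it has a weighted cover of mesh at most $Kr$ and multiplicity at most $K$ at scale $r$.
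\end{definition}

An ordinary cover is a weighted cover with all weights equal to $1$. Since distances are integers, it is enough to consider integers $r\ge1$: for $r<1$ use singletons, and otherwise replace $r$ by $\lfloor r\rfloor$.

The next lemma is a variant of the standard construction with random radii and a random order, see \cite{CKR}.

\begin{lemma}\label{partition}
A $K$-coverable space is padded, with $C=16K^2$.
\end{lemma}

\begin{proof}
Put $r=\Delta/(2K)$ and take a weighted cover $(U_i,w_i)_{i\in I}$ for the scale $r$. Consider a Poisson process on $I\times[0,r/4]\times(0,\infty)$ with intensity $w_i\cdot(4/r)\,dh\,ds$, and think of $s$ as time. Say that an atom $(i,h,s)$ \emph{reaches} $y$ if $d(y,U_i)\le h$.

Let $0\le t\le r/4$. If an atom reaches a point of $B(x,t)$, then $U_i$ meets $B(x,r/2)$. So the atoms which reach some point of $B(x,t)$ arrive at a rate between $1$ and $K$. In particular, almost surely every point is reached by a unique earliest atom. Let $\mathcal P$ group the points according to this atom. Its parts have diameter at most $Kr+r/2\le\Delta$.

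If the earliest atom that reaches some point of $B(x,t)$ reaches all of them, then $B(x,t)\subset\mathcal P(x)$. An atom which reaches some but not all of them satisfies $|h-d(x,U_i)|\le t$. Such atoms arrive at rate at most $8Kt/r$. Hence the probability in \eqref{padded} is at most $8Kt/r=16K^2t/\Delta$. For $t>r/4$ this bound exceeds $1$.
\end{proof}

We also need the usual cover of a tree.

\begin{lemma}\label{tree}
For every $r>0$, a tree has an ordinary cover of mesh at most $4r$ and multiplicity at most $2$ at scale $r$.
\end{lemma}

\begin{proof}
Let $r\ge1$ be an integer and let $|x|$ be the distance to a root. Consider the annuli $jr\le|x|<(j+1)r$. For $j\ge1$, divide the $j$-th annulus according to the ancestor at level $(j-1)r$. A set of diameter at most $r$ meets at most two annuli, and at most one part in each.
\end{proof}

\section{Solvable groups of large rank with uniform covers}\label{solvable}

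Fix $k\ge1$ and put $m=k+1$. Let
\[ \Lambda_k=\Z[1/m]^k\rtimes\Z,\qquad (u,i)(v,j)=(u+m^iv,\,i+j). \]
We generate this group by $t=(0,1)$ and all the elements $(v,0)$ with $v\in\Z^k$ and $0<\|v\|_\infty\le m$. Groups of this kind are well known to have F\o lner pairs of linear diameter \cite{CGP,Tes}. What matters here is that, for this choice of $m$ and of generators, the constants do not depend on $k$. The distorted subgroup $\Z^k$ plays the part of the grids in \cite{AM}.

\begin{lemma}\label{folner}
The group $\Lambda_k$ is $40$-coverable. So is each of its quotients, for the image of the generating set.
\end{lemma}

\begin{proof}
Let $r\ge1$ be an integer and let $B$ be the ball of radius $r$ about the identity. Every $(v,j)\in B$ satisfies $|j|\le r$, $v\in m^{-r}\Z^k$ and $\|v\|_\infty\le rm^r\le m^{2r}$. Put
\[ F=\{(u,i): |i|\le r,\ u\in m^{-2r}\Z^k,\ \|u\|_\infty\le m^{4r}\}. \]
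Then
\[ FB\subset\{(u,i): |i|\le 2r,\ u\in m^{-2r}\Z^k,\ \|u\|_\infty\le m^{4r}+m^{3r}\}, \]
and so $|FB|\le 2(1+m^{-r})^k|F|\le 6|F|$.

For $(u,i)\in F$, expansion in base $m$ gives $u=\sum_{j=-2r}^{4r}m^jv_j$ with $v_j\in\Z^k$ and $\|v_j\|_\infty<m$. Therefore
\[ (u,i)=t^{-2r}\,v_{-2r}\,t\,v_{-2r+1}\,t\cdots t\,v_{4r}\,t^{\,i-4r} \]
has length at most $20r$, and $\diam F\le 40r$.

Let $\phi:\Lambda_k\to Q$ be a surjective homomorphism, possibly the identity. For integers $s\ge1$ define
\[ F_s=\{x\in Q:|F\cap\phi^{-1}(x)|\ge s\},\qquad F'_s=\{x\in Q:|FB\cap\phi^{-1}(x)|\ge s\}. \]
Then $\sum_s|F_s|=|F|$, $\sum_s|F'_s|=|FB|$ and $F_s\phi(B)\subset F'_s$. Take the sets $hF_s$, indexed by $h\in Q$ and $s\ge1$, each with weight $1/|F|$. They have diameter at most $40r$, and every point lies in exactly $|F|$ of them. A nonempty set of diameter at most $r$ is contained in some $x\phi(B)$. If $hF_s$ meets it, then $h^{-1}x\in F'_s$. This happens for at most $|FB|$ pairs $(h,s)$, so the multiplicity at scale $r$ is at most $6$.
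\end{proof}

\section{Small cancellation preserves weighted covers}\label{cancellation}

We follow the conventions of Gruber and Sisto \cite{GS}. Let $\Gamma$ be a graph whose edges are oriented and labelled by a finite set. Assume that the labelling is reduced, meaning that paths without backtracking have freely reduced labels. The group $G(\Gamma)$ is generated by the labels, and its relators are the words read on simple closed paths of $\Gamma$. Let $X$ be its Cayley graph. A \emph{piece} is a path without backtracking whose label can be read along two paths of $\Gamma$ that are not related by a label-preserving automorphism of $\Gamma$.

Put $\lambda=1/1000$. Throughout this section we assume:
\begin{itemize}
\item[$(*)$] The components $\Gamma_1,\Gamma_2,\dots$ of $\Gamma$ are pairwise non-isomorphic as labelled graphs. There are numbers $g_k>0$ such that every simple closed path in $\Gamma_k$ has length at least $g_k$, and every piece in $\Gamma_k$ has length less than $\lambda g_k$.
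\end{itemize}
The components may be infinite. Condition $(*)$ implies the graphical $Gr'(1/6)$ condition, so the following facts from \cite[Lemmas 2.15, 2.4 and 2.14]{GS} apply. The last one is Strebel's curvature formula \cite{Str}.
\begin{enumerate}
\item[(a)] Every label-preserving map $\Gamma_k\to X$ is an isometric embedding with convex image.
\item[(b)] Every word that is trivial in $G(\Gamma)$ bounds a van Kampen diagram whose faces are labelled by simple closed paths of $\Gamma$, and in which every arc shared by two faces is labelled by a piece.
\item[(c)] In a disc diagram with at least two faces, let $e(\Pi)$ and $i(\Pi)$ be the numbers of maximal exterior and interior arcs of a face $\Pi$. Then $\sum_\Pi\big(6-2e(\Pi)-i(\Pi)\big)\ge6$.
\end{enumerate}

We call the image $Y$ of a map as in (a) a \emph{relator}, and write $g(Y)=g_k$. By convexity, a geodesic of $X$ meets a relator in a subpath. Two label-preserving maps from a component to $X$ which agree at one vertex are equal. Hence a path without backtracking that lies in two distinct relators is labelled by a piece. In particular:
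\begin{equation}\label{overlap}
\text{a geodesic in }Y\cap Y',\text{ with }Y\ne Y',\text{ has length less than }\lambda\min\{g(Y),g(Y')\}.
\end{equation}

\begin{lemma}\label{triangle}
Let $\mathcal D$ be a diagram as in (b) whose boundary is a simple closed path of $X$ made of three geodesic sides. Let $\Pi$ be a face, and let $Z$ be the relator that contains its boundary $\partial\Pi$. Then $\partial\Pi$ has fewer than $9\lambda g(Z)$ interior edges. It meets each side in a possibly empty subpath of length at most $|\partial\Pi|/2$.
\end{lemma}

\begin{proof}
The boundary of $\mathcal D$ and, by (a), the boundary of each face map to simple closed paths in $X$. So $\mathcal D$ and its faces are embedded discs. Two vertices of $\partial\Pi$ are at distance at most $|\partial\Pi|/2$ in $X$. Hence at most half of the edges of $\partial\Pi$ lie on any one side. This proves the lemma if there is only one face.

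Otherwise put $\kappa=6-2e-i$. A face with $e\ge2$ has $i\ge2$, so $\kappa\le0$. If all exterior edges of a face lie on one side, then its interior arcs make up at least half of its boundary. In this case $i>1/(2\lambda)$ and $\kappa<0$. So a face with $\kappa>0$ has $e=1$ and has a corner of the triangle in the interior of its exterior arc. There are at most three such faces, and each has $\kappa\le3$. By (c), every face has $\kappa\ge-3$, and therefore $i\le9$. This gives the first assertion. It also shows that no face has all its exterior edges on one side.

Suppose that $\partial\Pi$ meets a side in a disconnected set. Take a gap between two components, and let $\Pi'$ be a face containing an edge of this gap. An arc through the interior of $\Pi$ that joins the two ends of the gap separates $\Pi'$ from the rest of $\partial\mathcal D$. So all exterior edges of $\Pi'$ lie on one side, a contradiction.
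\end{proof}

We will sort the points of $X$ according to where their geodesics to the identity cross a given sphere. This method is classical for hyperbolic spaces. It was used by Bell and Fujiwara \cite{BF} for curve graphs, and by Sledd \cite{Sle} to show that classical $C'(1/6)$ groups have Assouad--Nagata dimension at most $2$. In our setting the geodesics from a ball may cross the sphere in arbitrarily many points. We will show that two relators account for all of them.

Write $|x|=d(1,x)$ and call it the \emph{level} of $x$. Fix a spanning tree of $X$ in which the path $\beta_x$ from $1$ to each $x$ is a geodesic. We parametrise $\beta_x$ by level. If $\beta_x(n)=\beta_y(n)$, then the two paths agree on $[0,n]$.

\begin{lemma}\label{face}
Let $r\ge1$ and $1\le n\le\tau$ be integers. Suppose that $d(x,y)\le r$, $|x|\ge\tau+11r$ and $\beta_x(n)\ne\beta_y(n)$. Then there is a relator $Z$ which contains subpaths $\beta_x[b_1,b_2]$ and $\beta_y[a_1,a_2]$ such that $[n-1,n]\subset[b_1,b_2]$ and
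\[ b_2-b_1\ge g(Z)/3,\qquad a_1\le b_1+9\lambda g(Z),\qquad a_2\ge\min\{b_2,\tau\}-9\lambda g(Z). \]
\end{lemma}

\begin{proof}
The last common vertex $v$ of $\beta_x$ and $\beta_y$ has level less than $n$. A geodesic from $x$ to $y$ stays at levels at least $\tau+10r$. Let $\sigma$ be a minimal subpath of it joining $\beta_x$ to $\beta_y$. Together with the subpaths of $\beta_x$ and $\beta_y$ from $v$ to its endpoints, $\sigma$ forms a simple geodesic triangle. Fill this triangle as in (b). Let $\Pi$ be the face containing the edge $\beta_x[n-1,n]$, let $Z$ be its relator, and put $P=|\partial\Pi|\ge g(Z)$.

If $\partial\Pi$ meets $\sigma$, then $P\ge20r$. So in every case at most $P/20$ edges of $\partial\Pi$ lie on $\sigma$. By Lemma~\ref{triangle}, $\partial\Pi$ meets the other two sides in subpaths $\beta_x[b_1,b_2]$ and $\beta_y[a_1,a_2]$, each of length at least
\[ \Big(1-\frac12-\frac1{20}-9\lambda\Big)P\ge\frac{g(Z)}3. \]
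By planarity, the rest of $\partial\Pi$ consists of two paths. One joins $\beta_y(a_1)$ to $\beta_x(b_1)$ and has only interior edges. The other joins $\beta_y(a_2)$ to $\beta_x(b_2)$ and has only interior edges and edges of $\sigma$. Thus $\beta_y(a_1)$ is within $9\lambda g(Z)$ of $\beta_x(b_1)$, and $\beta_y(a_2)$ is within $9\lambda g(Z)$ of $\beta_x(b_2)$ or of $\sigma$. Comparing levels gives the last two inequalities.
\end{proof}

Fix integers $r\ge1$ and $\ell\ge0$, and consider the annulus
\[ X_\ell=\{x:\ell+25r\le|x|<\ell+26r\}. \]
The \emph{gate} of $x\in X_\ell$ is the vertex $\beta_x(\ell)$. A \emph{carrier} of $x$ is a relator $Y$ such that the subpath $\beta_x\cap Y$ contains the gate and has length at least $g(Y)/3$.

\begin{lemma}\label{carriers}
Let $A\subset X_\ell$ have diameter at most $r$.
\begin{enumerate}
\item If some point of $A$ has no carrier, then all points of $A$ have the same gate.
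\item At most two relators are carriers of points of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=\ell+13r$. If $x,y\in A$ have different gates, then Lemma~\ref{face} with $n=\ell$ provides a carrier of $x$. This proves the first part.

For a carrier $Y$ of $x$, let $I(x,Y)$ be the interval of levels of $\beta_x\cap Y$, intersected with $[0,\tau]$. It has integer endpoints and contains $\ell$. The part that we cut off has length less than $13r$, and if it is nonempty then $I(x,Y)\supset[\ell,\tau]$. So $I(x,Y)$ has length at least $g(Y)/6$.

Let $Y\ne Y'$ be carriers of $x,y\in A$ respectively, and assume that $g:=g(Y)\le g(Y')$. We claim that the interval $J=I(x,Y)\cap I(y,Y')$ has length less than $g/12$. Suppose not. Let $\mu$ be its midpoint and let $n=\lceil\mu\rceil$. If $\beta_x(n)=\beta_y(n)$, then $Y\cap Y'$ contains a geodesic of length at least $g/24$, contradicting \eqref{overlap}.

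So Lemma~\ref{face} applies. It gives a relator $Z$ and intervals $[b_1,b_2]\ni\mu$ and $[a_1,a_2]$. The interval $J'=J\cap[b_1,b_2]$ either equals $[b_1,b_2]$ or contains half of $J$. Its length is therefore at least $\min\{g(Z),g\}/24$. Since $\beta_x(J')\subset Z\cap Y$, we get $Z=Y$ from \eqref{overlap}. Moreover $J'\subset[b_1,\min\{b_2,\tau\}]$, so $J'\cap[a_1,a_2]$ has length at least
\[ g/24-18\lambda g>\lambda g. \]
On this interval $\beta_y$ lies in both $Y$ and $Y'$. This contradicts \eqref{overlap} and proves the claim.

Each interval $I(x,Y)$ extends at least $g(Y)/12$ to one side of $\ell$. Among three distinct carriers, two would extend to the same side, which the claim forbids.
\end{proof}

\begin{theorem}\label{combination}
Assume $(*)$ and let $r\ge1$ be an integer. Suppose that every $\Gamma_k$ has a weighted cover of mesh at most $D$ and multiplicity at most $K$ at scale $53r$. Then $X$ has a weighted cover of mesh at most $D+52r$ and multiplicity at most $4K+2$ at scale $r$. If the given covers are ordinary, so is the cover of $X$.

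In particular, if every $\Gamma_k$ is $K$-coverable, then $G(\Gamma)$ is $105K$-coverable.
\end{theorem}

\begin{proof}
By (a), each relator $Y$ has a weighted cover $(U^Y_i,w^Y_i)$ with the given bounds in the metric of $X$. We first cover one annulus $X_\ell$. For each $x\in X_\ell$ that has a carrier, choose one and call it $Y(x)$. For each vertex $p$ of level $\ell$, take the set
\[ V_p=\{x\in X_\ell: x\text{ has no carrier and }\beta_x(\ell)=p\} \]
with weight $1$. For each relator $Y$ and each $i$, take the set
\[ V_{Y,i}=\{x\in X_\ell: Y(x)=Y\text{ and }\beta_x(\ell)\in U^Y_i\} \]
with weight $w^Y_i$. This is a weighted cover of $X_\ell$. Every point is within $26r$ of its gate, so the mesh is at most $D+52r$.

Let $A\subset X_\ell$ have diameter at most $r$. By Lemma~\ref{carriers}, it meets at most one set $V_p$, and it meets sets $V_{Y,i}$ for at most two relators $Y$. The gates of $A$ form a set of diameter at most $53r$, so each of these relators contributes weight at most $K$. The total is at most $2K+1$.

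Now $X$ is the disjoint union of the set $\{|x|<25r\}$ and the annuli $X_\ell$ with $\ell=0,r,2r,\dots$. Give the first set weight $1$ and cover each annulus as above. A set of diameter at most $r$ meets at most two of these regions, so the multiplicity is at most $4K+2$. For the last assertion take $D=53Kr$.
\end{proof}

\section{An embedding theorem}\label{embedding}

Let $H_1,H_2,\dots$ be nontrivial groups, where $H_k$ is generated by $N_k$ nontrivial elements $s_{k,1},\dots,s_{k,N_k}$. We turn their Cayley graphs into graphs labelled by $\{a,b,c\}$.

Put $q=12000$. Choose integers $M_k\ge qN_k$ with $M_{k+1}\ge2M_k$, and put $g_k=qM_k$. For $1\le i\le N_k$ let
\[ u_{k,i}=\prod_{j=1}^{q}b\,c^{\,M_k+(i-1)q+j}. \]
The exponents of $c$ in this word lie in $(M_k,2M_k]$, and different triples $(k,i,j)$ give different exponents. The length of $u_{k,i}$ lies between $g_k$ and $3g_k$.

Define $\Gamma_k$ as follows. Start with the vertices $(h,i)$, where $h\in H_k$ and $1\le i\le N_k$. For $i<N_k$, join $(h,i)$ to $(h,i+1)$ by an edge labelled $a$. Join $(h,i)$ to $(hs_{k,i},i)$ by a new path labelled $u_{k,i}$, which we call a \emph{bridge}. The graph $\Gamma_k$ is connected and its labelling is reduced. The group $H_k$ acts freely on it by left multiplication. The quotient $R_k$ is a path of $a$-edges with a cycle labelled $u_{k,i}$ attached at its $i$-th vertex. Let $\Gamma$ be the disjoint union of the $\Gamma_k$.

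\begin{lemma}\label{labels}
The graph $\Gamma$ satisfies $(*)$, and every $H_k$ embeds in $G(\Gamma)$.
\end{lemma}

\begin{proof}
The exponents of $c$ distinguish the components. A simple closed path in $\Gamma_k$ contains a whole bridge, so it has length at least $g_k$.

A word $bc^nb$ with $n\ge1$ can be read along at most one path of $\bigsqcup_kR_k$, since $n$ must be one of the exponents. The labelling of $R_k$ is reduced, so the same holds for every word containing $(bc^nb)^{\pm1}$. Any two paths of $\Gamma$ with such a label then lie in the same $\Gamma_k$ and differ by an element of $H_k$. So the label of a piece contains no subword $(bc^nb)^{\pm1}$.

In particular a piece contains no whole bridge. It is therefore a concatenation of a subpath of a bridge, a path of $a$-edges and another subpath of a bridge, any of which may be empty. Each of the two bridge parts contains at most one $b$-edge. A piece in $\Gamma_k$ thus has length at most
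\[ 2(4M_k+1)+N_k\le 11M_k<\lambda g_k. \]

The word $a^{i-1}u_{k,i}a^{1-i}$ labels a path from $(h,1)$ to $(hs_{k,i},1)$. Closed paths of $\Gamma_k$ have trivial label in $G(\Gamma)$, so sending $s_{k,i}$ to this word defines a homomorphism $H_k\to G(\Gamma)$. It sends $h$ to the label of a path from $(1,1)$ to $(h,1)$, and is injective by (a).
\end{proof}

\begin{lemma}\label{components}
For $r<g_k/4$, the graph $\Gamma_k$ has an ordinary cover of mesh at most $4r$ and multiplicity at most $4$ at scale $r$. If $H_k$ is $K$-coverable, then $\Gamma_k$ is $46K$-coverable.
\end{lemma}

\begin{proof}
Write $g=g_k$. Delete a middle edge from every bridge. The two remaining halves have lengths between $g/2-1$ and $3g/2$. The graph falls into trees $T_h\ni(h,1)$, indexed by $h\in H_k$, each of diameter at most $4g$. Every deleted edge joins two different trees. Two deleted edges attached to the same tree are at distance at least $g-2\ge g/2$ in that tree. Define $\pi:\Gamma_k\to H_k$ by $\pi(T_h)=\{h\}$. Counting the deleted edges on a geodesic gives the first of the following inequalities, and the bound on $\diam T_h$ gives the second:
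\begin{equation}\label{qi}
d(\pi x,\pi y)\le 1+\frac{2\,d(x,y)}g,\qquad d(x,y)\le 5g\,d(\pi x,\pi y)+4g.
\end{equation}

Suppose that $r<g/4$, and cover each $T_h$ by Lemma~\ref{tree}. The geodesics of length at most $r$ that start at a given vertex use at most one deleted edge between them. So a set of diameter at most $r$ meets at most two trees, and its intersection with each has diameter at most $r$ in the metric of that tree. This proves the first assertion.

Suppose that $r\ge g/4$, and put $r'=1+2r/g\le6r/g$. Take a weighted cover of $H_k$ of mesh at most $Kr'$ and multiplicity at most $K$ at scale $r'$, and pull it back by $\pi$. By \eqref{qi}, the result has multiplicity at most $K$ at scale $r$, and mesh at most $30Kr+4g\le46Kr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainD}]
We may discard trivial groups and trivial generators. By Lemma~\ref{labels}, the group $G(\Gamma)$ contains every $H_k$. By Lemma~\ref{components} and Theorem~\ref{combination}, it is coverable with constant $105\cdot46K=4830K$.
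\end{proof}

\section{Padded groups of infinite dimension}\label{examples}

\begin{proof}[Proof of Theorem~\ref{mainA}]
By Lemma~\ref{folner}, Theorem~\ref{mainD} applies to the groups $\Lambda_k$ with $K=40$. The resulting group $G$ is padded by Lemma~\ref{partition}, and it contains $\Z^k\le\Lambda_k$ for every $k$. Asymptotic dimension does not increase when one passes to a finitely generated subgroup, and $\asdim\Z^k=k$, see \cite{BD}. So $\dim_NG\ge\asdim G=\infty$.
\end{proof}

For the second example we replace the groups $\Lambda_k$ by large finite quotients.

\begin{proof}[Proof of Theorem~\ref{mainB}]
Let $\Gamma_k$ be the graph built from $\Lambda_k$ in Section~\ref{embedding}. By \eqref{qi} it is quasi-isometric to $\Lambda_k$, so $\asdim\Gamma_k\ge k$. Hence there is a scale $r_k$ at which $\Gamma_k$ has no ordinary cover of mesh at most $kr_k$ and multiplicity at most $k$.

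Some finite subset $E_k\subset\Gamma_k$, with the induced metric, already has no such cover. Indeed, a cover can be shrunk to a partition, the space of equivalence relations on $\Gamma_k$ is compact, and each requirement on the partition involves only finitely many points.

Only finitely many elements of $\Lambda_k$ move a point of $E_k$ to within distance $\diam E_k$ of $E_k$. The group $\Lambda_k$ is finitely generated and linear, hence residually finite. Choose a normal subgroup $L_k$ of finite index which contains none of these elements except the identity, and none of the generators. Then $E_k$ embeds isometrically in the finite graph $\Gamma'_k=L_k\backslash\Gamma_k$. This is the graph built from $\Lambda_k/L_k$ with the images of the generators and the same $M_k$. Let $G'=G(\bigsqcup_k\Gamma'_k)$.

By Lemmas~\ref{folner}, \ref{labels} and~\ref{components} and Theorem~\ref{combination}, the group $G'$ is coverable. So it is padded by Lemma~\ref{partition}.

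By (a), $G'$ contains an isometric copy of every $E_k$. Suppose that $\dim_NG'\le n$ with constant $c$. For $k\ge\max\{n+1,c\}$, restricting a cover of $G'$ at scale $r_k$ to $E_k$ contradicts the choice of $E_k$. So $\dim_NG'=\infty$.

Finally fix an integer $r\ge1$. For all but finitely many $k$ we have $53r<g_k/4$, and we cover $\Gamma'_k$ by the first part of Lemma~\ref{components}. We cover each of the remaining finite graphs by a single set. These ordinary covers have uniformly bounded mesh and multiplicity at most $4$ at scale $53r$. Theorem~\ref{combination} gives an ordinary cover of $G'$ of finite mesh and multiplicity at most $18$ at scale $r$. So $\asdim G'\le17$.
\end{proof}

The remaining properties follow from \eqref{padded} by standard arguments, which we include for completeness. The embedding is that of Rao \cite{Rao}.

\begin{proof}[Proof of Corollary~\ref{mainC}]
Let $X$ be either group, and let $\mathcal P$ be as in \eqref{padded}. Enumerate $X$, and let $\xi_x$ be the law of the first point of $\mathcal P(x)$. It is supported in $B(x,\Delta)$, and
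\[ \|\xi_x-\xi_y\|_1\le2\,\mathbb P[\mathcal P(x)\ne\mathcal P(y)]\le 2C\,d(x,y)/\Delta. \]
This is linear property A.

Next give the parts independent uniform signs $\varepsilon$, and put
\[ f_\Delta(x)=\varepsilon_{\mathcal P(x)}\,d\big(x,X\setminus\mathcal P(x)\big). \]
This is a $2$-Lipschitz map from $X$ to $L^2$ of the underlying probability space. If $d(x,y)>\Delta$, then $x$ and $y$ lie in different parts. By \eqref{padded} with $t=\Delta/(2C)$,
\[ \|f_\Delta(x)-f_\Delta(y)\|_2^2\ge\mathbb E\big[d(x,X\setminus\mathcal P(x))^2\big]\ge\frac{\Delta^2}{8C^2}. \]
A family of uniformly Lipschitz maps with such a lower bound at every scale is called a threshold embedding. By the theorem of Ding, Lee and Peres \cite{DLP}, a space that threshold-embeds into Hilbert space has Markov type $2$.

Lastly, the map $\Phi(x)=\bigoplus_{j\ge1}j^{-1}\big(f_{2^j}(x)-f_{2^j}(1)\big)$ is Lipschitz. If $2^j<d(x,y)\le2^{j+1}$, its $j$-th coordinate shows that $\|\Phi(x)-\Phi(y)\|$ is at least a constant multiple of $d(x,y)/\log d(x,y)$. So the Hilbert compression is $1$.
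\end{proof}

\end{document}
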